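\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts}

\title{The phase transition in random graphs -- one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\Qed}{\hfill$\Box$\medskip}
\newcommand{\whp}{{\bf whp}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich and Sudakov showed, by analyzing a run of Depth First
Search, that for small $\epsilon>0$ the components of
$G(n,\frac{1-\epsilon}{n})$ typically have at most
$7\epsilon^{-2}\ln n$ vertices, whereas $G(n,\frac{1+\epsilon}{n})$
typically has a path of length $\epsilon^2n/5$. We give a simpler proof,
which runs no algorithm and uses no concentration inequality. Its main
step is a double count showing that, above the threshold, each added
vertex shrinks the probability of having no long path by a constant
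factor. The same idea gives the sharp lower bound on the size of the
giant component.
\end{abstract}

\section{Introduction}

Erd\H os and R\'enyi \cite{ER60} discovered in 1960 that the component
structure of the random graph $G(n,p)$ changes abruptly as $p$ passes
$\frac1n$. Fix $\epsilon>0$. At $p=\frac{1-\epsilon}{n}$ every component
has \whp\footnote{With high probability, that is, with probability
tending to 1 as $n\to\infty$.} only $O(\log n)$ vertices, and at
$p=\frac{1+\epsilon}{n}$ some component has \whp\ linearly many. Ajtai,
Koml\'os and Szemer\'edi \cite{AKS81} later strengthened the second
statement by finding a path of linear length.

The phase transition has been proved by counting components \cite{ER60}
and by comparison with branching processes \cite{Kar90,BR12}; see
\cite{Kri26} for a recent account. The simplest proof we know of both
statements, the long path included, is that of Krivelevich and Sudakov
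\cite{KS13}, presented also in \cite{Kri15}. They run Depth First Search
(DFS), couple its edge queries with a sequence of random bits, control
sums of these bits by the inequalities of Chernoff and Chebyshev, and
then compare the number of queries with the sizes of the three sets that
the search maintains.

In this note we prove their theorem, with the same constants, by deleting
a single vertex. Of DFS we keep only the order in which it meets the
vertices, and this order has a static description. The queries, the
coupling and the tail bounds all disappear, and the one fact we need about
$G\sim G(n,p)$ is that the edges at a vertex $w$ are independent of
$G-w$. The new step is a recursion for the probability that there is no
long path. The subcritical half is a standard argument, which we write as
a short induction. The origins of the ingredients are discussed in the
last remark of Section 3.

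The length of a path is its number of edges. We write $N(v)$ for the set
of neighbors of $v$, and $d(v)=|N(v)|$.

\section{Main result}

Fix an integer $m\ge1$, and let $H$ be a graph on at least $m$ vertices,
labeled by distinct integers. Regard a path as a sequence of vertices, a
single vertex being allowed, and list all paths of $H$ in dictionary
order, each sequence preceding its extensions. Every vertex appears in the
list, and only the last vertex of a path can be making its first
appearance. So there is a first path $P$ by which exactly $m$ different
vertices have appeared. Let $W(H)$ be the set of these $m$ vertices, and
put
$$
S(H)=W(H)\setminus V(P).
$$
For example, if the edges are $12$, $13$ and $34$, then the list begins
$1,\,12,\,13,\,134$, and $m=3$ gives $P=13$, $W(H)=\{1,2,3\}$ and
$S(H)=\{2\}$. We need two properties.

\begin{itemize}
\item[(A)] {\em All neighbors of $S(H)$ lie in $W(H)$.} Indeed, a vertex
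$x\in S(H)$ first appears at the end of some path $Q$ preceding $P$. As
$x\notin V(P)$, the path $Q$ is not an initial segment of $P$, so all
extensions of $Q$ precede $P$ as well. Each neighbor of $x$ lies on $Q$ or
extends it.
\item[(B)] {\em If $w\notin W(H)$, then $S(H-w)=S(H)$.} Indeed, deleting
$w$ only erases paths that come after $P$.
\end{itemize}

The following lemma has one part for each side of the transition.

\begin{lemma}\label{le1}
Let $G\sim G(t,p)$.
\begin{enumerate}
\item Suppose that $p=\frac cn$, where $0<c<1$ and $t\le n$. For every
fixed vertex set $A$ and integer $k\ge0$, the probability that the
components of $G$ meeting $A$ have at least $k$ vertices in total is at
most $c^{-|A|}(ce^{1-c})^k$.
\item Let $f(t)$ be the probability that $G$ has no path of length $\ell$.
For all integers $1\le\ell\le m<t$,
\begin{equation}\label{rec}
f(t)\le\frac{t}{t-m}\,(1-p)^{m-\ell}\,f(t-1).
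\end{equation}
\end{enumerate}
\end{lemma}

\Proof 1) We use induction on $k$, for all $t$ and $A$ at once. The claim
is trivial if $k=0$ or $A=\emptyset$. Otherwise fix $v\in A$. The event in
question implies that the components of $G-v$ meeting
$A'=(A\setminus\{v\})\cup N(v)$ have at least $k-1$ vertices in total. The
set $A'$ is independent of $G-v$, so by induction the probability is at
most $\E\big[c^{-|A'|}\big](ce^{1-c})^{k-1}$. It remains to note that
$$
\E\big[c^{-|A'|}\big]\le c^{1-|A|}\,\E\big[c^{-d(v)}\big]
=c^{1-|A|}\Big(1+\frac{1-c}{n}\Big)^{t-1}\le c^{-|A|}\cdot ce^{1-c}.
$$

\noindent 2) Call a vertex $w$ {\em lonely} if $G-w$ has no path of length
$\ell$ and $w$ has no neighbor in $S(G-w)$. The first condition has
probability $f(t-1)$, and it forces $|S(G-w)|\ge m-\ell$. The edges at $w$
are independent of $G-w$, so $w$ is lonely with probability at most
$(1-p)^{m-\ell}f(t-1)$. On the other hand, if $G$ has no path of length
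$\ell$, then by (A) and (B) all $t-m$ vertices outside $W(G)$ are lonely.
Hence
$$
(t-m)f(t)\le\E[\mbox{number of lonely vertices}]\le t(1-p)^{m-\ell}f(t-1).
$$
\Qed

The theorem of Krivelevich and Sudakov now follows by substitution.

\begin{thm}\label{th1}
Fix a sufficiently small $\epsilon>0$, and let $G\sim G(n,p)$.
\begin{enumerate}
\item If $p=\frac{1-\epsilon}{n}$, then \whp\ no component of $G$ has more
than $\frac{7}{\epsilon^2}\ln n$ vertices.
\item If $p=\frac{1+\epsilon}{n}$, then \whp\ $G$ has a path of length at
least $\frac{\epsilon^2n}{5}$.
\end{enumerate}
\end{thm}

\Proof 1) Take $c=1-\epsilon$, so that $ce^{1-c}\le e^{-\epsilon^2/2}$,
and $k=\lceil 7\epsilon^{-2}\ln n\rceil$. Apply Part 1 of Lemma \ref{le1}
with $t=n$ to each one-vertex set $A$. The probability that some component
has at least $k$ vertices is at most $nc^{-1}e^{-\epsilon^2k/2}=o(1)$.

\smallskip
\noindent 2) Take $\ell=\lceil\epsilon^2n/5\rceil$ and
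$m=\lceil\epsilon n\rceil$. Uniformly over $n-\sqrt n\le t\le n$, the
factor multiplying $f(t-1)$ in (\ref{rec}) tends to
$$
\frac{e^{-(1+\epsilon)(\epsilon-\epsilon^2/5)}}{1-\epsilon}
=e^{-3\epsilon^2/10+O(\epsilon^3)}<1 .
$$
For large $n$ all these factors are thus below a constant $\gamma<1$.
Applying (\ref{rec}) repeatedly gives
$f(n)\le\gamma^{\lfloor\sqrt n\rfloor}=o(1)$.
\Qed

\section{Discussion}

\noindent{\bf 1.} The proof has room to spare, and it works at $p=c/n$ for
every positive constant $c\ne1$. Put $I=c-1-\ln c>0$. For $c<1$, Part 1 of
Lemma \ref{le1} bounds all components \whp\ by $(1+o(1))I^{-1}\ln n$,
which is the true size of the largest one \cite{ER60}. For $c>1$ and
$0<\alpha<I/c$, take $\ell=\lceil\alpha n\rceil$ and
$m=\lceil(1-1/c)n\rceil$. The factor in (\ref{rec}) then tends to
$e^{c\alpha-I}<1$, so \whp\ there is a path of length at least $\alpha n$.
Hence the constants $7$ and $\frac15$ in Theorem \ref{th1} can be replaced
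by any constants above $2$ and below $\frac12$, respectively. Longer paths
are known to exist, through more involved arguments
\cite{EFM17,DK21,Ana22}.

\medskip

\noindent{\bf 2.} Iterating for longer gives an exponential bound on the
failure probability. Keep $\ell$ and $m$ as in the proof of Theorem
\ref{th1}, and let $(1-\epsilon/10)n\le t\le n$. Then
$m/t\le\epsilon+\epsilon^2/10+O(\epsilon^3+1/n)$, so the logarithm of the
factor in (\ref{rec}) is at most $-\epsilon^2/5+O(\epsilon^3+1/n)$, with
absolute implied constants. If $\epsilon$ is small and $\epsilon^3n$ is
large, then $\lfloor\epsilon n/10\rfloor$ steps give
$f(n)\le e^{-\Omega(\epsilon^3n)}$. Thus Part 2 of Theorem \ref{th1} also
holds for $\epsilon=\epsilon(n)\to0$ whenever $\epsilon^3n\to\infty$, that
is, all the way down to the critical window.

\medskip

\noindent{\bf 3.} A separate argument in \cite{KS13} finds a component
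with $\epsilon n/2$ vertices at $p=\frac{1+\epsilon}{n}$. If we list
components instead of paths, our double count recovers the sharp lower
bound of Erd\H os and R\'enyi, which is $(2\epsilon-O(\epsilon^2))n$ in
this case.

\begin{thm}\label{th2}
Fix $c>1$, and let $y\in(0,1)$ satisfy $1-y=e^{-cy}$. For every constant
$0<\beta<y$, the graph $G(n,c/n)$ has \whp\ a component with more than
$\beta n$ vertices.
\end{thm}

\Proof Put $p=c/n$ and fix $0<\delta<y-\beta$. Call a graph
{\em scattered} if its components have at most $\beta n$ vertices each,
and let $g(t)$ be the probability that $G\sim G(t,p)$ is scattered. List
the components of a graph $H$ by their least vertices, and let $W(H)$ now
be the union of the shortest initial part of the list that has at least
$\delta n$ vertices. No edge leaves $W(H)$, and $W(H-w)=W(H)$ for
$w\notin W(H)$.

Let $n-\sqrt n\le t\le n$. Define $Z_w=(1-p)^{-|W(G-w)|}$ if $G-w$ is
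scattered and $w$ has no neighbor in $W(G-w)$, and $Z_w=0$ otherwise.
Conditioning on $G-w$ gives $\E Z_w=g(t-1)$. If $G$ is scattered, then
$s=|W(G)|$ lies between $\delta n$ and $(\delta+\beta)n$, and
$$
\sum_w Z_w\ge(t-s)(1-p)^{-s}\ge(t-s)e^{cs/n}.
$$
The function $\ln(1-x)+cx$ is strictly concave and vanishes at $0$ and
$y$, so it has a positive minimum on $[\delta,\delta+\beta]$. For large
$n$ the sum is therefore at least $Kt$, for a constant $K>1$. Taking
expectations, we get $g(t)\le g(t-1)/K$, and so
$g(n)\le K^{-\lfloor\sqrt n\rfloor}=o(1)$.
\Qed

\noindent{\bf 4.} Inequality (\ref{rec}), and with it Part 2 of Theorem
\ref{th1}, holds for directed paths in the random digraph $D(n,p)$. One
lists the directed paths, reads (A) for out-neighbors, and requires a
lonely vertex $w$ to receive no edge from $S(G-w)$. The method of
\cite{KS13} also applies to random subgraphs of other host graphs and to
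positional games. We make no claim about those settings.

\medskip

\noindent{\bf 5.} Several of our ingredients are old. The link between DFS
and the dictionary order on paths is folklore: $W(H)$ in Section 2 consists
of the first $m$ vertices that DFS visits, and $P$ is its stack at that
moment. Property (A) is thus the property of DFS exploited by Ben-Eliezer,
Krivelevich and Sudakov \cite{BKS12} and in \cite{KS13}. Part 1 of Lemma
\ref{le1} is the usual exponential moment bound for the exploration of a
component (see \cite{Kar90} or \cite[Chapter 11]{AS}), recast as an
induction. Comparing a random structure with its one-vertex deletions is
familiar from the cavity method. What is new, to the best of our
knowledge, is the use of (B) to obtain the recursion (\ref{rec}). It
replaces the whole probabilistic analysis of the search.

\begin{thebibliography}{99}

\bibitem{AKS81} M. Ajtai, J. Koml\'os and E. Szemer\'edi, The longest path
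in a random graph, {\em Combinatorica} 1 (1981), 1--12.

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method},
3rd ed., Wiley, 2008.

\bibitem{Ana22} M. Anastos, An improved lower bound on the length of the
longest cycle in random graphs, arXiv:2208.06851.

\bibitem{BKS12} I. Ben-Eliezer, M. Krivelevich and B. Sudakov, The size
Ramsey number of a directed path, {\em J. Combin. Theory Ser. B} 102
(2012), 743--755.

\bibitem{BR12} B. Bollob\'as and O. Riordan, A simple branching process
approach to the phase transition in $G_{n,p}$, {\em Electron. J. Combin.}
19(4) (2012), P21.

\bibitem{DK21} S. Diskin and M. Krivelevich, On the performance of the
Depth First Search algorithm in supercritical random graphs,
arXiv:2111.07345.

\bibitem{EFM17} N. Enriquez, G. Faraud and L. M\'enard, Limiting shape of
the Depth First Search tree in an Erd\H os-R\'enyi graph,
arXiv:1704.00696.

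\bibitem{ER60} P. Erd\H os and A. R\'enyi, On the evolution of random
graphs, {\em Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.

\bibitem{Kar90} R. M. Karp, The transitive closure of a random digraph,
{\em Random Structures Algorithms} 1 (1990), 73--93.

\bibitem{Kri15} M. Krivelevich, Long paths and Hamiltonicity in random
graphs, arXiv:1507.00205.

\bibitem{Kri26} M. Krivelevich, {\em Percolation on Finite Graphs},
lecture notes, 2026, arXiv:2609.28552.

\bibitem{KS13} M. Krivelevich and B. Sudakov, The phase transition in
random graphs: a simple proof, {\em Random Structures Algorithms} 43
(2013), 131--138; arXiv:1201.6529.

\end{thebibliography}

\end{document}
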